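# Black Holes with Canonical Scalar Hair and No Anisotropic Matter in Non-Minimal $Y(R)F^2$ Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct static, spherically symmetric, asymptotically flat black holes of $Y(R)F^2$ gravity that carry a canonical, minimally coupled scalar field. The previously known solutions need an anisotropic fluid that violates the dominant energy condition. We first prove that the usual constraint $Y_RF_{mn}F^{mn}=\text{const}\neq0$ forbids fluid-free hair of finite energy, for every coupling and potential. We then solve the unconstrained equations. One exact family, in a fixed theory, has a regular horizon and finite mass, and its larger members obey all four energy conditions throughout the exterior. For the power-law and logarithmic couplings, we prove the existence of two-parameter families whose hair is a domain wall of a quartic potential. One of these uses the ordinary Higgs potential, and another is linearly stable under spherical perturbations. Duality gives electric counterparts of all the solutions.

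## I. Introduction

Black holes test whether gravity can hold a matter field in equilibrium outside a horizon. For a neutral, minimally coupled scalar in Einstein–Maxwell theory, no-hair theorems exclude this under broad conditions, including a non-negative potential in spherical symmetry [1]. The known exact exceptions use potentials that take negative values [2,3]. It is natural to ask what changes when the electromagnetic field couples directly to curvature.

Couplings of the form $Y(R)F^2$ provide a tractable setting. Dereli and Sert obtained exact solutions for logarithmic and power-law $Y$ by requiring $Y_RF_{mn}F^{mn}$ to be constant [4]. Magnetic solutions and an electric–magnetic duality followed [5]. Recent work has addressed the thermodynamics of this constrained branch [6] and the photon characteristics of the full theory [7]. These studies contain no independent scalar field.

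Sert [8] added such a field, together with an anisotropic fluid, and obtained exact solutions under the same constraint. The fluid is defined by the field equations, and it violates the dominant energy condition (DEC) at large distances in every case. For a canonical scalar it also violates the null energy condition. The scalar diverges logarithmically, and its potential depends on the charge. Stability was left open.

Here we remove the fluid and use a canonical scalar that tends to a constant. Theorem 1 shows that the constraint must then be abandoned. Theorem 2 gives an exact family of the unconstrained equations. Theorem 3 gives hairy black holes, including radially stable ones, for the power-law and logarithmic couplings of Ref. [8] with a prescribed quartic potential.

Several ingredients come from earlier work. The exact family deforms the BBMB solution [9], and uses potential reconstruction with a free scale as in Ref. [3]. The first of Eqs. (8) below also underlies $f(R)$ constructions [10], and the Einstein frame of $Y(R)F^2$ gravity appears in Ref. [7]. Alestas and Perivolaropoulos proposed trapping a spherical wall by the geometry, and showed this numerically on a Schwarzschild–Rindler–AdS background [11].

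Section II presents the model and Sec. III the no-hair theorem. Section IV constructs the magnetic solutions, Sec. V gives their duals, and Sec. VI concludes.

## II. The Coupled Model

We use the Lagrangian of Ref. [8] without its fluid term,

$$L=\frac{1}{2\kappa^2}R*1-Y(R)F\wedge *F-c_1\,d\phi\wedge *d\phi-V(\phi)*1+\lambda_a\wedge T^a,\qquad c_1>0. \tag{1}$$

The multiplier $\lambda_a$ sets the torsion to zero. Define

$$\varphi=\kappa\sqrt{2c_1}\,\phi,\qquad U=\kappa^2V,\qquad \mathcal F=\kappa^2F_{mn}F^{mn},\qquad \Phi=1-Y_R\mathcal F .$$

With $\tau_{ab}=2\kappa^2F_{ac}F_b{}^c-\frac12g_{ab}\mathcal F$, the field equations are

$$\Phi R_{ab}-\tfrac12Rg_{ab}+(g_{ab}\Box-\nabla_a\nabla_b)\Phi=Y\tau_{ab}+\partial_a\varphi\,\partial_b\varphi-g_{ab}\left[\tfrac12(\partial\varphi)^2+U\right], \tag{2}$$

$$\Box\varphi=U_\varphi,\qquad d(*YF)=0,\qquad dF=0. \tag{3}$$

The trace of Eq. (2) is

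$$3\Box\Phi+(\Phi-2)R=-(\partial\varphi)^2-4U. \tag{4}$$

The constraint of Ref. [8] reads $\Phi=1+k$ with $k$ constant. The value $k=0$ is the minimally coupled case.

## III. Static, Spherically Symmetric Solutions

We take the general static metric

$$ds^2=-f(z)dt^2+\frac{dz^2}{f(z)}+r(z)^2d\Omega^2 . \tag{5}$$

Maxwell's equations give $B=q_m/r^2$ and $YE=q_e/r^2$. Put $W=r^4f$ and $X=f\varphi'^2$. Multiplying the scalar equation by $\varphi'$ gives

$$U'=\tfrac12X'+\tfrac12X\,W'/W. \tag{6}$$

**Theorem 1.** *Let $Y$ and $V$ be arbitrary. Consider a solution of the form (5), smooth up to a horizon at which $f=0$, $r>0$ and $X$ is bounded. Suppose that in the exterior $f>0$, $Y\neq0$ and $r$ is strictly increasing, and that $f$ and $r/z$ tend to positive constants. If $\Phi=1+k$ with $k\ne0$ and $\int r^2X\,dz<\infty$, then $\varphi$ is constant and $k=1$.*

*Proof.* The constraint is

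$$2\kappa^2Y_R\,(q_m^2-q_e^2/Y^2)=-kr^4 .$$

Its left side depends only on $R$. Hence $R(z)$ is injective, and so strictly monotonic.

Equation (4) becomes $(1-k)R=X+4U$. Differentiating and using Eq. (6), we find

$$3\,(W^{2/3}X)'=(1-k)\,W^{2/3}R'. \tag{7}$$

The quantity $W^{2/3}X$ is non-negative and vanishes at the horizon. If $k=1$, it vanishes everywhere. If $k\neq1$, it is strictly monotonic and therefore increasing. Then $r^2X\ge c\,r^{-2/3}$ at large $r$ for some $c>0$, which is not integrable. ∎

We therefore let $\Phi$ vary. For a magnetic field with $Q=\kappa q_m$, and for $r=z$, Eq. (2) is equivalent to the trace (4) together with its $rr-tt$ and $\theta\theta-tt$ combinations:

$$\Phi''=-\varphi'^2,\qquad \left[\Phi\,r^4(f/r^2)'\right]'+2\Phi=\frac{4Q^2Y}{r^2}. \tag{8}$$

The divergence of Eq. (2) gives

$$2\varphi'(\Box\varphi-U_\varphi)=\mathcal FY'+(\Phi-1)R' .$$

The right side vanishes by the definition of $\Phi$. Thus the scalar equation follows from Eq. (2) wherever $\varphi'\ne0$.

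## IV. Magnetically Charged Hairy Solutions

### A. An Exact Hypergeometric Model

Let $w(\xi)$ solve

$$(1+\xi^2)w_{\xi\xi}=4\xi w_\xi+2w,\qquad w(0)=1,\quad w_\xi(0)=0. \tag{9}$$

Explicitly,

$$w={}_2F_1\!\left(\tfrac{-5+\sqrt{33}}4,\tfrac{-5-\sqrt{33}}4;\tfrac12;-\xi^2\right).$$

Equation (9) shows that $w$, $w_\xi$ and $w_{\xi\xi}$ are positive for $\xi>0$. Define

$$I(\xi)=\int_0^\xi\frac{t^2w(t)}{(1+t)^5}dt,\qquad K(\xi)=\int_0^\xi\frac{t^4w_{tt}(t)}{(1+t)^3}dt. \tag{10}$$

The model has one coupling length $\ell$ and is specified by

$$\begin{aligned}
Y\big(K(\xi)/\ell^2\big)&=(1+\xi)^2\left[w-(1-\xi)w_\xi\right],\\
\ell^2\,U(\sqrt6\,\xi)&=\tfrac14(1+\xi^2)K-\frac{3\xi^5w}{2(1+\xi)^3}+3\xi^2(1-\xi^2)I .
\end{aligned}\tag{11}$$

Since $K$ is strictly increasing, $Y(R)$ is single-valued. For weak fields, $Y\simeq1+\frac43(5\ell^2R/2)^{3/5}$ and $U\simeq-2\xi^5/(5\ell^2)$.

**Theorem 2.** *For every $a>\sqrt3\,\ell$, the model (11) has the solution*

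$$\xi=\frac{a}{r-a},\qquad \varphi=\sqrt6\,\xi,\qquad f=\Big(1-\frac ar\Big)^2-\frac{r^2I(\xi)}{\ell^2},\qquad Q^2=\frac{a^4}{4\ell^2}, \tag{12}$$

*with $z=r$. It is an asymptotically flat black hole of mass $M=a+a^3/(6\ell^2)$, with a nondegenerate horizon. On and outside the horizon, the fields are analytic, $Y>1$ and $\Phi>0$. If $a^2\geq15\ell^2$, its Einstein tensor satisfies the null, weak, strong and dominant energy conditions throughout the exterior.*

The functions $Y$ and $U$ do not contain $a$, which is therefore a true integration constant.

#### 1. Field equations

We have $r=a(1+\xi)/\xi$ and $\xi'=-\xi^2/a$. Set $\Phi=1-\xi^2$ provisionally. Then $\Phi''=-6\xi^4/a^2=-\varphi'^2$, which is the first of Eqs. (8).

The BBMB term $(1-a/r)^2$ alone makes $R$, $\Box\xi$ and the left side of the second of Eqs. (8) vanish. The other term in $f$ contributes $a^3(1-\xi)w/\ell^2$ to $\Phi r^4(f/r^2)'$. The second of Eqs. (8) therefore reduces to the expression for $Y$ in Eq. (11).

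The curvature is given by $\ell^2R=(r^4I)''/r^2$. Hence $\ell^2R'=(r^5I')''/r^3$, where $r^5I'=-a^4w/\xi$. This gives $\ell^2R_\xi=K_\xi$, and so $R=K/\ell^2$ because both vanish at infinity. Using Eq. (9), we also have

$$Y_\xi=(1+\xi)\left[2w+4\xi w_\xi-(1-\xi^2)w_{\xi\xi}\right]=2\xi^2(1+\xi)w_{\xi\xi}. \tag{13}$$

Thus $Y>1$ and $Y_R=2\ell^2(1+\xi)^4/\xi^2$. It follows that $1-2Q^2Y_R/r^4=1-\xi^2$, which confirms the assumed $\Phi$.

Finally,

$$\ell^2\Box\xi=-\frac{\xi^4w}{(1+\xi)^3}+2\xi(1-\xi^2)I .$$

The trace equation reads $4U=6\xi\Box\xi+(1+\xi^2)R$, which is the second line of Eq. (11). Since $\varphi'\neq0$, all field equations hold.

#### 2. Horizon and energy conditions

Write $f=(1+\xi)^{-2}(1-a^2H/\ell^2)$ with $H=(1+\xi)^4I/\xi^2$. Bounding $w(t)$ between $1$ and $w(\xi)$ in Eq. (10) gives, for $0<\xi\le1$,

$$\frac{\xi(4+\xi)}{12}\le H\le\frac{\xi(4+\xi)}{12}\,w,\qquad (1+\xi)H_\xi=w-\frac{2(1-\xi)}{\xi}H\ge\frac w3 . \tag{14}$$

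Hence $f$ has exactly one zero in this range. It is simple and lies at $\xi_h\le3\ell^2/a^2<1$, so $\Phi>0$ in the exterior. The mass follows from $I=a^3/(3r^3)+O(r^{-4})$.

Write $G^a{}_b=\mathrm{diag}(-\rho,p_r,p_t,p_t)$. Then $p_r=-\rho$ and $\rho-p_t=R/2>0$, so all four energy conditions hold if $p_t\ge0$. Direct differentiation and Eq. (14) give

$$\begin{aligned}
p_t&=\frac{a^2}{r^4}+\frac1{2\ell^2}\left[\frac{\xi^3\big((2+\xi)w-\xi(1+\xi)w_\xi\big)}{(1+\xi)^4}-6I\right]\\
&\ge\frac{a^2}{r^4}+\frac{\xi^4\big(w-2(1+\xi)w_\xi\big)}{4\ell^2(1+\xi)^4}.
\end{aligned}$$

The ratio $y=w_\xi/w$ obeys $y_\xi\le2+4\xi y-y^2\le2+4\xi^2$, so $y\le2\xi+\frac43\xi^3$. For $a^2\ge15\ell^2$ we have $\xi\le1/5$ in the exterior, and then $2(1+\xi)y<1$. Thus $p_t>0$, which proves Theorem 2. ∎

The first law provides an independent check. In units $G=1$, take $T=f'(r_h)/4\pi$, the Wald entropy $S=\pi r_h^2\Phi(r_h)$ [12], and $\Psi=Q\int_{r_h}^\infty Yr^{-2}dr$. Using $H(\xi_h)=\ell^2/a^2$ and Eqs. (8) and (14), one finds

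$$T\,dS=\Big[1+\frac{a^2}{2\ell^2}(1-\xi_h)w(\xi_h)\Big]da,\qquad \Psi\,dQ=\frac{a^2}{2\ell^2}\big[1-(1-\xi_h)w(\xi_h)\big]da .$$

Their sum is exactly $dM$.

### B. Power-Law and Logarithmic Models

We now prescribe both the coupling and the potential. For $\lambda>0$, take

$$Y=1-\frac\lambda\beta R^\beta\quad(0<\beta<1),\qquad\text{or}\qquad Y=1-\lambda\ln\frac R{R_1}\quad(\beta=0). \tag{15}$$

In both cases $Y_R=-\lambda R^{\beta-1}$. The known hairless solutions [4,5] have $\Phi=2$ and

$$R=\Big(\frac{2\lambda Q^2}{r^4}\Big)^{\frac1{1-\beta}},\qquad (rf)'=1-\Theta,\qquad \Theta=\frac{Q^2Y}{2r^2}+\frac{r^2R}4 . \tag{16}$$

On these backgrounds define $\gamma=(\sqrt W)'/r^2$, the mean curvature of the hypersurfaces of constant $r$.

**Lemma.** *Each model (15) has hairless black holes of the following two kinds. Both have a nondegenerate horizon $r_h$, an exterior with $Y>0$, and a radius $r_0>r_h$ where $\gamma'(r_0)>0$.*

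*(a) For $|Q|$ slightly above a threshold $Q_*$, there are solutions with $\gamma(r_0)=0$.*

*(b) For every sufficiently large $|Q|$, there are near-extremal solutions with $r_h^2R(r_h)<6/11$.*

*Proof.* We have $\Theta'=-Q^2(Y-\lambda R^\beta)/r^3$. The function $Y-\lambda R^\beta$ has a single zero $R_*$, and $Y(R_*)>0$. Let $r_*$ be the radius where $R=R_*$.

Equation (16) gives $\Theta=(|Q|/Q_*)\,\theta(r/r_*)$ for a constant $Q_*$ and a function $\theta$, both independent of $Q$. This function rises from $-\infty$ to $\theta(1)=1$ and then falls to zero.

For $|Q|>Q_*$, we have $\Theta>1$ exactly on an interval $(r_1,r_2)$. Let $f_e$ be the solution with $f_e(r_2)=0$. It has a nondegenerate double zero at $r_2$ and a simple zero $r_3<r_1$, and it is otherwise positive for $r>r_3$.

(a) As $|Q|\downarrow Q_*$, we have $r_3/r_*\to1$. Since $Y$ increases with $r$, it is positive from slightly below $r_3$ outward. Add a small positive constant to $rf_e$. The result has a simple horizon near $r_3$, and $W$ has a positive nondegenerate minimum near $r_2$. Take $r_0$ to be that minimum.

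(b) As $|Q|\to\infty$, we have $r_2/r_*\to\infty$ and so $R(r_2)\to0$. The condition $\Theta(r_2)=1$ gives

$$r_2^2R(r_2)=\frac{4}{1+Y/(\lambda R^\beta)}\to0 .$$

Since $(r^2f)''=2-r^2R$ and $r^2R$ decreases,

$$r^2f_e=A(r-r_2)^2+B(r-r_2)^3+\dots,\qquad A,B>0 .$$

Hence $\gamma'(r_2^+)=B/(\sqrt A\,r_2)>0$. Fix $r_0$ slightly above $r_2$, and subtract a sufficiently small positive constant from $rf_e$. This produces a simple outer horizon just above $r_2$ and preserves the strict inequalities. ∎

Choose one of these backgrounds and set $\gamma_0=\gamma(r_0)$. We use the quartic potential

$$U=\epsilon^2\,\Pi(u),\qquad u=\frac\varphi\epsilon,\qquad \Pi=\frac{\mu^2}2(1-u^2)^2-\frac{\mu\gamma_0}3(1-u)^2(2+u). \tag{17}$$

In case (a) this is the Higgs potential. In case (b) it is a slightly tilted double well.

**Theorem 3.** *Let $\mu$ be sufficiently large, and then let $\epsilon>0$ be sufficiently small. For every pair $(r_h,Q)$ in a neighborhood of the chosen values, the fixed theory (15), (17) has a static, asymptotically flat black hole with that horizon radius and charge. It has these properties:*

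1. *The mass is finite, the horizon is regular and nondegenerate, and $Y,\Phi>0$ in the exterior.*
2. *The scalar increases from a negative horizon value to the vacuum $\varphi=\epsilon$, which it approaches exponentially.*
3. *The Einstein tensor of the Einstein-frame metric $\Phi g$ obeys the DEC throughout the exterior. In case (a), the scalar and Maxwell stress tensors also obey it separately.*
4. *In case (b), the solution is linearly stable under spherically symmetric perturbations.*

The proof occupies the next three parts. All estimates are uniform for nearby $(r_h,Q)$. Since $\gamma'(r_0)>0$, each nearby background also has a point where $\gamma=\gamma_0$ and $\gamma'>0$.

#### 1. The wall on the fixed background

Let $x$ be the proper distance from the horizon, with a dot denoting $d/dx$, and let $x_0$ correspond to $r_0$. The scalar equation is

$$\ddot u+\gamma\dot u=\Pi_u=(1-u^2)(\mu\gamma_0-2\mu^2u),\qquad u(0)=b\in(-1,-\tfrac12),\quad \dot u(0)=0. \tag{18}$$

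In this part, $c$ and $C$ denote positive constants independent of $\mu$ and $b$. Fix $d<x_0/4$ such that $\dot\gamma\geq c$ for $|x-x_0|\le3d$. The function $\gamma$ is bounded below everywhere, and is bounded for $x\ge x_0-4d$.

We follow a solution while $u<1$ and $\dot u>0$. It is of *type A* if it reaches $u=1$, and of *type B* if $\dot u$ vanishes at a point with $\frac12<u<1$. Both events are transversal: the first by uniqueness, and the second because $\Pi_u<0$ there. Each type is therefore an open condition.

Define $\sigma$ by $\dot u=\mu(1+\sigma)(1-u^2)$. Then

$$\frac{d}{dx}\operatorname{artanh}u=\mu(1+\sigma),\qquad \dot\sigma=\big[2\mu u(2+\sigma)-\gamma\big]\sigma+\gamma_0-\gamma, \tag{19}$$

with $\sigma(0)=-1$. We examine three ranges of $u$.

*(i) $u\le-\frac12$.* Here $\Pi_u>0$, so $\dot u>0$ and $\sigma>-1$. The lower bound on $\gamma$ gives $\sigma\le C/\mu$. For $x\geq x_0-4d$ the bracket in Eq. (19) lies in $[-C\mu,-\mu/2]$, whence

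$$|\sigma|\le e^{-\mu(x-x_0+4d)/2}+C/\mu .$$

Thus $u$ reaches $-\frac12$ at a finite point $x_b$, which is continuous in $b$. It tends to $0$ as $b\to-\frac12$, and to infinity as $b\to-1$. We can therefore choose an interval $[b_2,b_1]$ on which $|x_b-x_0|\le d$, with $x_{b_1}=x_0-d$ and $x_{b_2}=x_0+d$. From now on $b$ lies in this interval.

*(ii) $|u|\le\frac12$.* The bracket is $O(\mu)$, and this range is crossed in a distance $O(1/\mu)$. By Gronwall's inequality, $\sigma$ remains $O(1/\mu)$.

*(iii) $u\ge\frac12$.* The bracket is at least $\mu(2+\sigma)/2$. Let $C_1=4\sup|\gamma_0-\gamma|$, taken over $x\geq x_0-4d$. Once $|\sigma|$ exceeds $C_1/\mu$, it grows at least exponentially. If $\sigma<0$, it reaches $-1$ and the solution is of type B. If $\sigma>0$, it blows up at a finite distance. Since $\dot u$ stays bounded, this means that $u$ reaches $1$, and the solution is of type A.

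For $b=b_1$, the source $\gamma_0-\gamma$ is at least $c$ on $[x_0-2d,\,x_0-d/2]$. Variation of constants in range (i) gives $\sigma(x_{b_1})\ge c/\mu-e^{-\mu d/2}>0$. The positive source then keeps $\sigma$ positive. In range (iii) it exceeds $C_1/\mu$ within a distance $O(1/\mu)$, so $b_1$ is of type A.

For $b=b_2$, the source is at most $-c$ on $[x_0+d/2,\,x_0+2d]$. The same argument shows that $b_2$ is of type B.

By connectedness, some $b$ is of neither type. Every such solution is global and increasing, with $\sigma=O(1/\mu)$ for $x\ge x_0-3d$. It tends to $1$, and $1-u^2$ is exponentially small in $\mu$ for $|x-x_0|\ge2d$.

Every such wall is strictly stable on the fixed background. To see this, let $\mathcal L=-\partial_x^2-\gamma\partial_x+\Pi_{uu}$. Differentiating Eq. (18) gives $\mathcal L\dot u=\dot\gamma\dot u$.

Let $0\le\zeta\le1$ be a smooth cutoff equal to $1$ for $|x-x_0|\le2d$ and supported in $|x-x_0|\le3d$. Put $\omega=\zeta\dot u+\mu^{-2}>0$. Since $\Pi_{uu}=\mu^2[4-6(1-u^2)]+O(\mu)$, we obtain for large $\mu$

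$$\mathcal L\omega=4+(1-u^2)\big[\zeta\dot\gamma\,\mu(1+\sigma)-6\big]+O(1/\mu)\ge3 .$$

For compactly supported $\eta$, integration by parts gives

$$\int(\dot\eta^2+\Pi_{uu}\eta^2)\sqrt W\,dx\ge\int\frac{\mathcal L\omega}{\omega}\,\eta^2\sqrt W\,dx .$$

As $\omega$ and $\Pi_{uu}$ are bounded, there is a constant $c_\mu>0$ such that

$$\int r^2(f\eta'^2+\Pi_{uu}\eta^2)\,dr\ge c_\mu\int r^2(f\eta'^2+\eta^2)\,dr. \tag{20}$$

#### 2. Backreaction and energy conditions

We now fix $\mu$ and allow constants to depend on it. Set $\Phi=e^\chi$ and

$$\tilde g=\Phi g=-Ne^{2\delta}dt^2+\frac{ds^2}N+s^2d\Omega^2,\qquad N=1-\frac{2m}s .$$

Primes now denote $d/ds$. Solving the definition of $\Phi$ for $R$ gives

$$R(\chi,s)=\left[\frac{2\lambda Q^2\Phi^2}{(\Phi-1)s^4}\right]^{1/(1-\beta)},$$

which is analytic near $\Phi=2$. Regard $\psi=(\chi,\varphi)$ as a map into the plane with metric $\frac32d\chi^2+e^{-\chi}d\varphi^2$, whose Gaussian curvature is $-1/6$. Equation (2) becomes

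$$\tilde G_{ab}=\langle\partial_a\psi,\partial_b\psi\rangle-\tfrac12\tilde g_{ab}|\partial\psi|^2+\frac{Y\tau_{ab}}\Phi-\frac{\frac12(\Phi-1)R+U}{\Phi^2}\,\tilde g_{ab}. \tag{21}$$

The scalar equation and Eq. (4) become the sigma-model equations for the potential

$$\mathcal V=\frac{Q^2Y}{s^4}+\frac{\frac12(\Phi-1)R+U}{\Phi^2},$$

which is stationary with respect to $R$. Conversely, comparing the trace of Eq. (21) with Eq. (4) shows that $R(\chi,s)$ is the Ricci scalar of $g$. The two formulations are therefore equivalent.

The static equations are

$$\begin{aligned}
2m'&=s^2\big(\tfrac12N|\psi'|^2+\mathcal V\big),\qquad \delta'=\tfrac12s|\psi'|^2,\\
3(s^2e^\delta N\chi')'&=s^2e^{\delta}\big[(2-\Phi)\Phi^{-2}R-\epsilon^2(Ne^{-\chi}u'^2+4e^{-2\chi}\Pi)\big],\\
(s^2e^{\delta-\chi}Nu')'&=s^2e^{\delta-2\chi}\Pi_u .
\end{aligned}\tag{22}$$

The angular equation follows from the Bianchi identity.

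*Near the horizon.* At $s_h=\sqrt2\,r_h$ we impose $N=\delta=0$, $\Phi=2$ and $u=b$. Write $N=(s-s_h)n$. Integrate the equations for $m$, $\chi$ and $u$ from $s_h$, and divide by $s-s_h$.

This expresses $n$, $n\chi'$ and $nu'$ through averages over $[s_h,s]$. In these averages, $n$, $\chi'$ and $u'$ occur only with a factor $s-s_h$ or under a further integral. For small $\epsilon$ we have $n(s_h)>0$, so the resulting map is a contraction on holomorphic functions in a small disc.

There is thus a unique analytic solution, depending smoothly on $(b,\epsilon^2)$. At $\epsilon=0$ it reduces to Eqs. (16) and (18).

*On a bounded interval.* Choose $s_1$ beyond all points at which the solutions of Eq. (18) with $b\in[b_2,b_1]$ reach $u=\frac12$. To apply continuous dependence on $[s_h,s_1]$, we may modify $\Pi$ for $|u|>1$ so that $\Pi_{uu}$ is bounded. This does not affect the part of the solution we follow.

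For small $\epsilon$, the solutions of Eqs. (22) also increase through $u=\frac12$ before $s_1$. The vector

$$Z=(m,\ \delta,\ \chi,\ s^2e^\delta N\chi')$$

differs from its hairless value $Z_0$ by $O(\epsilon^2)$ on this interval.

*Out to infinity.* Put $v=1-u$ and $j=s^2e^{\delta-\chi}Nu'$. For $s\ge s_1$, the gravitational equations have the form $Z'=P(s,Z)+\epsilon^2J$. In a small fixed neighborhood of $Z_0$, the function $P$ is $O(s^{-2}\ln s)$ with Lipschitz constant $O(s^{-2})$, and

$$|J|\le C(s^2v^2+j^2/s^2).$$

While $Z$ stays in this neighborhood and $v,j>0$, we have $j'\le-cs^2v$ and $v'\le-cj/s^2$. Therefore

$$(jv)'\le-c\,(s^2v^2+j^2/s^2)\le-2c\,jv . \tag{23}$$

It follows that $\int|J|\,ds\le C$. Gronwall's inequality gives $|Z-Z_0|\le C\epsilon^2$, so $Z$ never leaves the neighborhood. Hence each solution is of type A, is of type B, or exists globally with $v,j>0$.

The endpoints $b_1$ and $b_2$ keep their types for small $\epsilon$. By connectedness, a global solution exists.

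For this solution $v$ and $j$ are decreasing, so Eq. (23) shows that both decay exponentially, uniformly in $\epsilon$. Moreover, $Z$ converges at infinity and $\chi'=O(\epsilon^2s^{-2})$. After constant rescalings of the coordinates, $g=\tilde g/\Phi$ is asymptotically flat with finite mass. Since $\Phi=2+O(\epsilon^2)$ uniformly, $Y$ remains positive. This proves properties 1 and 2.

*Energy conditions.* The kinetic and Maxwell terms in Eq. (21) obey the DEC. So does the last term, provided that $\frac12(\Phi-1)R+U\ge0$.

For $u\ge0$ we have $U\ge0$. The region $u<0$ is bounded, and there $U=O(\epsilon^2)$ while $R$ has a positive lower bound. The inequality therefore holds for small $\epsilon$. In case (a), $U\ge0$ everywhere. This proves property 3.

#### 3. Radial stability

Let $N$, $\delta$ and $\psi$ depend on $t$ as well. The charges are conserved, so the independent spherical perturbation is $\psi\to\psi+\eta$. The $ts$ component of Eq. (21) is $2\partial_tm=s^2N\langle\psi',\partial_t\psi\rangle$. Thus $N$ changes by $-sN\langle\psi',\eta\rangle$.

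Let $D$ be the target-space covariant derivative along $s$. Up to terms quadratic in the perturbation, the scalar equations are

$$-\frac{\partial_t^2\psi}{Ne^{2\delta}}+N\,D\psi'+\frac{1+N-s^2\mathcal V}{s}\,\psi'=\nabla\mathcal V .$$

Linearizing, and using the background equation to eliminate $D\psi'$, gives

$$\frac{s^2}{Ne^\delta}\,\partial_t^2\eta=D(s^2e^\delta N\,D\eta)-s^2e^\delta\mathcal M\eta, \tag{24}$$

with the symmetric matrix

$$\mathcal M=\nabla\nabla\mathcal V+s(\psi'\otimes\nabla\mathcal V+\nabla\mathcal V\otimes\psi')-(1-s^2\mathcal V)\,\psi'\otimes\psi'+\frac N6\big(|\psi'|^2-\psi'\otimes\psi'\big).$$

In the tortoise coordinate this is a matrix Schrödinger problem on the line with a bounded potential. It therefore suffices to prove that

$$\mathcal Q[\eta]=\int s^2e^\delta\big(N|D\eta|^2+\langle\eta,\mathcal M\eta\rangle\big)ds$$

is positive for nonzero, compactly supported $\eta$.

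Let $\eta_1$ and $\eta_2$ be the orthonormal components along $\chi$ and $\varphi$. At $\epsilon=0$ we have $\psi'=0$, $s=\sqrt2\,r$ and $\mathcal M=\mathrm{diag}(-R/6,\ \Pi_{uu}/2)$. Hence

$$\mathcal Q_0=\sqrt2\int r^2\Big[f(\partial_r\eta_1)^2-\frac R3\eta_1^2+f(\partial_r\eta_2)^2+\Pi_{uu}\eta_2^2\Big]dr. \tag{25}$$

Put $\varrho=r_h^2R(r_h)$. Since $r^2R\le\varrho$ and $\partial_r^2(r^2f)=2-r^2R$, we have $r^2f\ge(1-\varrho/2)(r-r_h)^2$. Hardy's inequality then gives

$$\int r^2f(\partial_r\eta_1)^2dr\ge\frac14\Big(1-\frac\varrho2\Big)\int\eta_1^2\,dr .$$

The coefficient on the right exceeds $\varrho/3$ precisely when $\varrho<6/11$, which holds in case (b). Together with Eq. (20), this yields

$$\mathcal Q_0\ge c\,\|\eta\|^2,\qquad \|\eta\|^2=\int\big(r^2f|\partial_r\eta|^2+\eta_1^2+r^2\eta_2^2\big)dr .$$

Suppose that positivity of $\mathcal Q$ failed along a sequence $\epsilon\to0$. Pass to a subsequence on which $b$ converges. Its limit is of neither type, because both types are open jointly in $(b,\epsilon)$. By the uniform exponential decay, $u$ converges uniformly to a wall satisfying Eq. (20).

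The estimates of the previous part show that, uniformly in the exterior:

- $e^\delta\to1$ and $N/f\to1$;
- $D\eta=\eta'+O(\epsilon e^{-cs})\eta$;
- $\mathcal M_{22}$ differs from its limit by $o(1)$;
- the other entries of $\mathcal M$ differ from their limits by $O(\epsilon s^{-4})$.

Consequently $|\mathcal Q-\mathcal Q_0|\le o(1)\|\eta\|^2$, which is a contradiction. Equation (24) thus has a positive conserved energy and no exponentially growing mode. This completes the proof of Theorem 3. ∎

## V. Duality and Electrically Charged Solutions

We apply the duality of Ref. [5],

$$F\to *YF,\qquad Y\to1/Y .$$

Under this map $\mathcal F\to-Y^2\mathcal F$, $Y_R\to-Y_R/Y^2$ and $\tau_{ab}\to Y^2\tau_{ab}$. Hence $\Phi$ and $Y\tau_{ab}$ are invariant, while the two Maxwell equations are interchanged.

All solutions of Sec. IV have $Y>0$, so the map is regular on the whole exterior. Each has an electric counterpart with coupling $1/Y$, the same metric, scalar and potential, and $|E|=Y|q_m|/r^2$. The map also applies to time-dependent solutions, so the electric duals of family (b) are radially stable.

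## VI. Conclusion

Scalar hair in $Y(R)F^2$ gravity requires neither an anisotropic fluid nor a phantom field. By Theorem 1, a fluid-free solution does require giving up the constraint. Table I compares the results with Ref. [8].

**Table I.** Hairy solutions of the model.

| Solutions | Fluid | Free constants in a fixed theory | Energy conditions | Radial stability |
|---|---|---|---|---|
| Ref. [8] | Required | $M$ | Fluid violates the DEC | Not studied |
| Theorem 2 | None | $a$ | All four for $G_{ab}$ if $a^2\ge15\ell^2$ | Not studied |
| Theorem 3(a) | None | $r_h,\ Q$ | DEC for each field | Not established |
| Theorem 3(b) | None | $r_h,\ Q$ | DEC for $\tilde G_{ab}$ | Proved |

Integrating Eq. (6), with $U=0$ at infinity, gives $U(r_h)=-\frac12\int X\,W'W^{-1}dz$. Hair with a non-negative potential therefore needs a region where $r^4f$ decreases. The non-minimal coupling supplies such a region in family (a). In the other two families $r^4f$ increases, and a negative horizon value of the potential is unavoidable.

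The results have definite limits. The coupling and potential of Theorem 2 are reconstructed from the solution. The solutions of Theorem 3 are not in closed form, and they require a thin wall with weak backreaction.

We have not proved stability under non-spherical perturbations. A necessary condition follows from Ref. [7]. On a magnetic background, the extraordinary photon has squared angular speed

$$c_\perp^2=1-\frac{2Y_R^2}{YY_{RR}},$$

and a minimally coupled scalar does not alter this expression. In the exact family $Y_{RR}<0$, so $c_\perp^2>1$. In family (a) it is negative near the horizon, so those solutions have an angular gradient instability. In family (b) with large charge it lies in $(0,1)$ throughout the exterior. Family (b) is therefore the natural candidate for fully stable scalar hair in this theory.
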